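\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{mainthm}[thm]{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\half}{\tfrac12}
\newcommand{\hsum}{\sideset{}{^h}\sum}

\begin{document}

\title[Modular form $L$-functions]{Zero density for modular form $L$-functions, uniformly in weight and height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On average over the Hecke eigenforms of a single weight $k$ for the full modular group, the $L$-function has $O(T(k+T)^{-\sigma}\log(k+T))$ zeros of height at most $T$ to the right of $\frac12+\sigma$. Both $\sigma$ and $T$ may be as small as the mean spacing of the zeros, and $T$ may be arbitrarily large. After a further average over $k$ we obtain the power of $k$ predicted by the density conjecture.
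\end{abstract}

\maketitle

\section{Introduction}

A zero-density estimate shows that exceptions to the Riemann Hypothesis are rare. Write the zeros of an $L$-function as $\frac12+\beta+i\gamma$. For $\zeta(s)$, Ingham \cite{ingham} bounded the number with $\beta>\sigma$ and $|\gamma|\le T$ by $T^{1-4\sigma/(3-2\sigma)}\log^5T$. Questions of value distribution and non-vanishing require information when $\sigma$ is of order $1/\log T$, and there no logarithm can be spared. Selberg \cite{selberg_zeta} proved the first suitable bound, $O(T^{1-\theta\sigma}\log T)$ with $\theta=\frac14$. Jutila \cite{jutila} obtained every $\theta<1$, and Conrey \cite{conrey} announced every $\theta<\frac87$. For the $L$-function of a fixed holomorphic eigenform, Luo \cite{luo} obtained $\theta=\frac1{72}$, and Beckwith, Liu, Thorner and Zaharescu \cite{bltz} every $\theta<\frac14$.

Estimates of this kind are also known in families, beginning with Dirichlet $L$-functions \cite{selberg_dirichlet} and forms of large level \cite{km}; see \cite{cs}, \cite{gh}, \cite{sw}, \cite{yin} for others. Our subject is the family of a single weight. Let $H_k$ be the set of Hecke eigen cusp forms
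\[f(z)=\sum_{n\ge1}\lambda_f(n)n^{\frac{k-1}2}e(nz),\qquad\lambda_f(1)=1,\]
of weight $k$ for $\Gamma=PSL_2(\zed)$, and let $L(s;f)=\sum\lambda_f(n)n^{-s}$. For a non-empty finite set $\cH$ of eigenforms put
\[N_{\cH}(\sigma,T)=\frac1{|\cH|}\sum_{f\in\cH}\#\{L(\half+\beta+i\gamma;f)=0:\ \beta\ge\sigma,\ |\gamma|\le T\},\]
counting with multiplicity, and write $N_k$ for $N_{H_k}$. Hough \cite{hough} proved that, for some small $\theta,\delta>0$,
\begin{equation}\label{hough}
N_k(\sigma,T)\ll Tk^{-\theta\sigma}\log k,\qquad \frac2{\log k}<\sigma<\frac12,\quad\frac{10}{\log k}<T<k^\delta.
\end{equation}
We know of no later improvement. The density conjecture for this family corresponds to $\theta=2$. We prove \eqref{hough} with $\theta=1$, and we remove the upper bound on $T$.

\begin{mainthm}\label{main}
Let $H_k\neq\emptyset$ and put $Q=k+T$. For $T\ge\frac1{\log Q}$ and $\frac1{\log Q}\le\sigma\le\frac12$ we have
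\[N_k(\sigma,T)\ll TQ^{-\sigma}\log Q,\]
and more precisely
\begin{equation}\label{precise}
N_k(\sigma,T)\ll T\left(\frac{Q}{\log^BQ}\right)^{-\frac{\sigma}{1-\sigma}}\log Q.
\end{equation}
The constant $B$ and the implied constants are absolute.
\end{mainthm}

The first bound follows from the second, since $Q^{-\sigma^2}(\log Q)^{2B\sigma}\ll1$. For fixed $k$ the power of $T$ in \eqref{precise} is the one that Ingham's method gives in degree two, where it is known with a loss of $T^\epsilon$ and can be improved for $\sigma>\frac14$; see \cite{ivic}. The Main Theorem is the case $\Delta=1$ of the following result.

\begin{thm}\label{window}
Let $H_K\ne\emptyset$, $1\le\Delta\le K$ and $\cH=\bigcup_{K\le k<K+\Delta}H_k$. Then the Main Theorem holds for $N_\cH(\sigma,T)$, with $Q=K\Delta+T$.
\end{thm}

Taking $\Delta=K$ gives, for $\sigma,T\ge1/\log K$,
\[\frac1K\sum_{K\le k<2K}N_k(\sigma,T)\ll TK^{-2\sigma}\log(K+T).\]
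So \eqref{hough} holds with the conjectured value $\theta=2$ on average over the weight. We have not been able to prove this, or any $\theta>1$, for a single weight and bounded $T$. The obstacle is the sum $\sum_{n\asymp N}\lambda_f(n)n^{-1/2}$ with $N$ just above $k^{1/2}$. Its square is too long for the large sieve, and we cannot exclude that it has size $N^\sigma$ for a proportion $N^{-2\sigma}$ of the forms.

Selberg's method turns a mollified second moment, with mollifier of length $k^\vartheta$, into the exponent $\theta=2\vartheta$ at best. The length available from the work of Balkanova and Frolenkov \cite{bf} at the central point is $k^{1/4-\epsilon}$. We use instead a mollifier of length $Q$, and bound only its mollified \emph{first} absolute moment on the critical line. For this a twisted second moment with any power saving is enough, but it is needed at large height. Put $\kappa=k/2$ and
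\begin{gather*}
Z_\ell(\alpha,\beta)=\frac{\zeta(1+\alpha+\beta)}{\sqrt\ell}\sum_{ab=\ell}a^{-\alpha}b^{-\beta},\qquad
\cX(\alpha)=i^k(2\pi)^{2\alpha}\frac{\Gamma(\kappa-\alpha)}{\Gamma(\kappa+\alpha)},\\
\begin{split}\cM_\ell(\alpha,\beta)={}&Z_\ell(\alpha,\beta)+\cX(\alpha)\cX(\beta)Z_\ell(-\alpha,-\beta)\\&+\cX(\beta)Z_\ell(\alpha,-\beta)+\cX(\alpha)Z_\ell(-\alpha,\beta).\end{split}
\end{gather*}
The poles along $\alpha=\pm\beta$ cancel, so $\cM_\ell$ is holomorphic for $|\Re\alpha|,|\Re\beta|<1$. We write $\sum^h$ for a sum with the harmonic weights
\begin{equation}\label{weights}
w_f=\frac{\Gamma(k-1)}{(4\pi)^{k-1}\langle f,f\rangle}=\frac{2\pi^2}{(k-1)\cL_f},\qquad\cL_f=L(1,\sym^2f).
\end{equation}

\begin{thm}\label{twisted}
For $k$ large, $\ell\le k^{1/7}$ and $|t|\le3k^{5/4}$,
\[\hsum_{f\in H_k}\lambda_f(\ell)|L(\half+it;f)|^2=\cM_\ell(it,-it)+O(\ell^{1/2}k^{-1/13}).\]
\end{thm}

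\noindent We derive this from an exact formula of Kuznetsov, proved in \cite{bf}. Above height $k^{5/4}$ we treat each form separately.

\section{Outline of proof}

As in \cite{hough}, zeros are counted by Selberg's form of the argument principle (\cite[Lemma 14]{selberg_dirichlet}, or \cite[Lemma 2.1]{cs} with the right side of the box sent to infinity).

\begin{lem}\label{selberg}
Let $H>0$ and let $\omega$ be entire, with $\omega(s)=1+o(e^{-\pi\Re s/2H})$ uniformly as $\Re s\to+\infty$. Then for real $\sigma_0$,
\begin{align*}
4H&\sum_{\substack{\omega(\beta+i\gamma)=0\\ \beta\ge\sigma_0,\ |\gamma|\le H}}\cos\frac{\pi\gamma}{2H}\sinh\frac{\pi(\beta-\sigma_0)}{2H}
=\int_{-H}^H\cos\frac{\pi u}{2H}\log|\omega(\sigma_0+iu)|\,du\\
&\qquad+\int_0^\infty\sinh\frac{\pi a}{2H}\log|\omega(\sigma_0+a+iH)\omega(\sigma_0+a-iH)|\,da.
\end{align*}
\end{lem}

Let $\cH$ be as in Theorem \ref{window}, so that $|\cH|\asymp K\Delta$. We denote by $\bA$ the mean over $f\in\cH$ and over $t$, in either of two settings:
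\begin{enumerate}
\item[(I)] $t$ is a single number with $|t|\le K^{5/4}$, and $Q=K\Delta$;
\item[(II)] $t$ is uniformly distributed in $[T,2T]$, where $T\ge K$, and $Q=K\Delta+T$.
\end{enumerate}
Put $\nu(\sigma)=\sigma/(1-\sigma)$ for $0\le\sigma\le\frac12$ and $\nu(\sigma)=2\sigma$ for $\sigma\ge\frac12$. This function is continuous, with slope between $1$ and $4$. Our main task is to prove the following.

\begin{prp}\label{fundamental}
In either setting, let $Q$ be large. There are Dirichlet polynomials $M(s;f)$ and $R(s;f)$ such that the Dirichlet series of
\[G(s;f)=1-L(s;f)M(s;f)R(s;f)\]
is supported on $n>Q$, and such that uniformly for $\sigma\ge0$ and $|u|\le1$,
\[\bA\log\left(1+|G(\half+\sigma+it+iu;f)|^2\right)\ll Q_0^{-\nu(\sigma)}.\]
Here $Q_0=Q(\log Q)^{-B}$, with $B$ absolute.
\end{prp}

\begin{proof}[Deduction of Theorem \ref{window}]
Work first in one of the two settings. Let $\frac1{2\log Q}\le\sigma\le\frac12$. Apply Lemma \ref{selberg} with
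\[\omega(s)=1-G(\half+it+s;f)^2,\qquad H=\frac4{\log Q},\qquad\sigma_0=\sigma-\frac1{2\log Q}.\]
The hypothesis holds because $\omega(s)-1$ decays like $Q^{-2\Re s}$. All terms on the left are non-negative, and each zero of $L$ with $\beta\ge\sigma$ and $|\gamma-t|\le1/\log Q$ contributes $\gg H$. Since $Q_0\ge Q^{1/2}$, the mean of the right side is at most a constant times
\[Q_0^{-\nu(\sigma_0)}\Big(H+\int_0^\infty Q^{\pi a/8}Q_0^{-a}\,da\Big)\ll HQ_0^{-\nu(\sigma)}.\]
Hence
\begin{equation}\label{local}
\bA\,\#\Big\{L(\half+\beta+i\gamma;f)=0:\ \beta\ge\sigma,\ |\gamma-t|\le\frac1{\log Q}\Big\}\ll Q_0^{-\nu(\sigma)}.
\end{equation}
For bounded $Q$ this is trivial.

Now let $T$ and $Q=K\Delta+T$ be as in the theorem, and write $\nu=\nu(\sigma)$. If $T\le K$, cover $[-T,T]$ by $O(T\log Q)$ intervals and use setting (I). If $T>K$, treat $[-K,K]$ in this way, and use setting (II) for the ranges $T_j\le|\gamma|\le2T_j$, where $T_j=2^jK\le T$. With $Q_j=K\Delta+T_j$, such a range contributes
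\[\ll T_jQ_j^{-\nu}(\log Q_j)^{1+B\nu}\le (T_j/T)^{1-\nu}\,TQ^{-\nu}(\log Q)^{1+B\nu},\]
and $[-K,K]$ satisfies the bound with $j=0$. If $\sigma$ is too small for \eqref{local} to apply to one of these ranges, the bound still holds, since each $L$-function has only $O(T_j\log Q_j)$ non-trivial zeros there. Finally $\sum_j(T_j/T)^{1-\nu}$ is $O(1)$ for $\nu\le\frac12$ and $O(\log Q)$ otherwise. The theorem follows with $B+2$ in place of $B$.
\end{proof}

The polynomial $M$ is a very short mollifier, and $R$ is the reciprocal of $LM$ truncated at $Q$. Each of $LM$ and $R$ has bounded mean square on the critical line, so $G$ is bounded there in $L^1$. Near $\Re s=1$ it is small in $L^2$, and we interpolate. Interpolation between different norms is Ingham's device \cite{ingham}. Inserting a short mollifier so that H\"older's inequality loses no logarithm is an idea from the theory of moments; see \cite{hrs}.

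After some lemmas we prove Theorem \ref{twisted}, then estimate the mollifiers, and finally remove the harmonic weights.

\section{Some lemmas}

By Deligne's theorem $\lambda_f(p)=2\cos\theta_p$ with $\theta_p$ real, so $|\lambda_f(n)|\le d(n)$. We use the Hecke relations $\lambda_f(m)\lambda_f(n)=\sum_{q|(m,n)}\lambda_f(mn/q^2)$ freely. For $z=x+iy$ put
\[W_k(y)=\frac{(4\pi y)^{k/2}e^{-2\pi y}}{\Gamma(k)^{1/2}},\qquad
\Psi_f(z)=\frac{(4\pi y)^{k/2}f(z)}{\Gamma(k)^{1/2}}=\sum_n\frac{\lambda_f(n)}{\sqrt n}W_k(ny)e(nx).\]
Euler's integral gives
\begin{equation}\label{Wmoment}
\int_0^\infty W_k(y)^2y^s\frac{dy}y\ll k^s,\qquad0\le s\le1.
\end{equation}

\subsection{The large sieve}
Large sieve inequalities over a range of weights, with an $\epsilon$ in the exponent, are in \cite{di} and \cite{lam}. We cannot afford such a loss. The proof below extends to several weights the geometric argument used for one weight in, for example, \cite{duke}.

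\begin{lem}\label{sieve}
For $\cH$ as in Theorem \ref{window} and any complex numbers $a_n$,
\[\hsum_{f\in\cH}\Big|\sum_{n\le N}a_n\lambda_f(n)\Big|^2\ll\Big(\Delta+\frac NK\Big)\sum_{n\le N}|a_n|^2.\]
\end{lem}

\begin{proof}
Let $\sum_{f\in\cH}|c_f|^2=1$ and $b_k(n)=\sum_{f\in H_k}c_fw_f^{1/2}\lambda_f(n)$. By duality it suffices to show that $\Sigma=\sum_{n\le N}|\sum_kb_k(n)|^2\ll\Delta+N/K$.

Use Iwasawa coordinates $g=n_xa_yr_\theta$ on $PSL_2(\bR)$, with measure $y^{-2}dx\,dy\,d\theta$, and lift $\Psi_f$ by $\Psi_f(g)=\Psi_f(x+iy)e^{ik\theta}$. Distinct $f$ generate orthogonal subrepresentations of $L^2(\Gamma\backslash PSL_2(\bR))$, and $\|\Psi_f\|^2\asymp1/(Kw_f)$ by \eqref{weights}. Let $J=\{u:|4\pi u/K-1|\le K^{-1/2}\}$. By Stirling's formula $W_k(uk/K)\asymp K^{1/4}$ on $J$, so
\[\eta_k=K^{1/4}\int_JW_k(uk/K)\frac{du}u\asymp1.\]
Define
\[\Phi(g)=\sum_k\eta_k^{-1}\sum_{f\in H_k}c_fw_f^{1/2}\Psi_f(ga_{k/K}),\]
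so that $\|\Phi\|^2\ll1/K$. With $y_0=K/(20N)$, Cauchy's inequality and Parseval's identity give
\begin{equation}\label{parseval}
\Sigma\ll K\sum_{n\le N}\int_J\Big|\sum_k\frac{b_k(n)}{\eta_k}W_k\Big(\frac{uk}K\Big)\Big|^2\frac{du}{u^2}
\le K\int_{y_0}^\infty\!\!\int_0^1|\Phi(n_xa_y)|^2\frac{dx\,dy}{y^2}.
\end{equation}

Let $\mathsf W=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, which acts as $\partial/\partial\theta$, and let $\mathsf V=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The normalized matrix coefficient of the lowest weight vector $\Psi_f$ at $\exp(u\mathsf V)$ is $(\cosh u)^{-k}$, whence $\|\mathsf V\Psi_f\|^2=k\|\Psi_f\|^2$. If $e^\xi=k/K$, then
\[a_{k/K}^{-1}\mathsf Wa_{k/K}=(\cosh\xi)\mathsf W-(\sinh\xi)\mathsf V,\]
where $k\cosh\xi-K\ll\Delta$ and $\sqrt k\sinh\xi\ll\Delta$. By orthogonality, $\Phi_1=\Delta^{-1}(\mathsf W-iK)\Phi$ therefore satisfies $\|\Phi_1\|^2\ll1/K$. Sobolev's inequality for $\theta\mapsto e^{-iK\theta}\Phi(gr_\theta)$ reads
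\[|\Phi(g)|^2\ll\Delta\int_{|\theta|\le1/\Delta}\left(|\Phi|^2+|\Phi_1|^2\right)(gr_\theta)\,d\theta.\]
Inserting this in \eqref{parseval} gives $\Sigma\ll\Delta\mathfrak m$, where $\mathfrak m$ is the largest number of points of an orbit $\Gamma g$ in the region $0\le x<1$, $y\ge y_0$, $|\theta|\le1/\Delta$.

Such a point is determined by its bottom row. This is a primitive vector of the unimodular lattice $\zed^2g$, lying in a sector of radius $y_0^{-1/2}$ and angle $2/\Delta<\pi$. Consecutive primitive vectors in the sector span triangles with disjoint interiors, each of area at least $\frac12$. Thus $\mathfrak m\le1+2/(y_0\Delta)$, and the lemma follows.
\end{proof}

\subsection{A shifted convolution sum}
As in \cite{good}, we express the sum through a Poincar\'e series. Bounding that series pointwise gives the uniformity in $k$ that we need.

\begin{lem}\label{shifted}
Let $f\in H_k$, let $a,b\ge1$ and $h\ne0$ be integers, and let $0<Y\le1$. Then
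\[\sum_{am-bn=h}\frac{\lambda_f(m)\lambda_f(n)}{\sqrt{mn}}\int_Y^{2Y}W_k(amy)W_k(bny)\frac{dy}y\ll(ab)^3|h|^{3/2}Y^{1/5}\log^4k.\]
\end{lem}

\begin{proof}
Put $q=ab$, $d\mu=y^{-2}dx\,dy$ and $\varphi(z)=y\,e(-hx)1_{[Y,2Y]}(y)$, and let $\cF$ be the standard fundamental domain. Since $\Psi_f(az)\overline{\Psi_f(bz)}$ is $\Gamma_0(q)$-invariant, the sum equals
\[\sum_{g\in\Gamma_0(q)\backslash\Gamma}\int_\cF\Psi_f(a\cdot gz)\overline{\Psi_f(b\cdot gz)}P_g(z)\,d\mu,\qquad P_g(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(q)g}\varphi(\gamma z).\]
If $g$ has bottom row $(c_0,d_0)$, the $\gamma$ correspond to the coprime pairs $\pm(c,d)$ with $cd_0\equiv dc_0\bmod q$.

Fix $z\in\cF$. The term $c=0$ is $O(Y)$. For $c\ge1$ we need $|cz+d|\le D=(y/Y)^{1/2}$, so $c\le D/y$, and $d$ lies in a union of $O(D/c)$ intervals of length $c$. We have $\gamma z\equiv\bar d/c-1/(c(cz+d))\bmod1$. Hence $\varphi(\gamma z)$ is $e(-h\bar d/c)$ times a function of $d$ whose supremum and total variation are $O(|h|Y)$. By completion and Weil's bound,
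\[\sum_{d\in I,\ (d,c)=1}e(-h\bar d/c+\xi d)\ll|h|^{1/2}c^{3/5}\]
for every real $\xi$ and every interval $I$ of length at most $c$. Detecting the congruence by additive characters and summing by parts, we get
\[P_g(z)\ll Y+|h|^{3/2}YD\sum_{c\le D/y}c^{-2/5}\ll|h|^{3/2}(Yy)^{1/5}.\]

Let $\hgt(z)=\max_{\gamma\in\Gamma}\Im\gamma z$, so that $\hgt(z)\le a\,\hgt(az)$. The sum in the lemma is therefore
\[\ll|h|^{3/2}Y^{1/5}\sum_{j\in\{a,b\}}j\int_{\Gamma_0(q)\backslash\mathbb H}|\Psi_f(jz)|^2\hgt(jz)\,d\mu.\]
The map $z\mapsto jz$ conjugates $\Gamma_0(q)$ to a subgroup of $\Gamma$ of the same index, which is at most $q^2$. So by \eqref{Wmoment} each integral is at most
\[q^2\int_\cF|\Psi_f|^2y\,d\mu\le q^2\sum_n\frac{d(n)^2}n\int_{n/2}^\infty W_k(y)^2\frac{dy}y\ll q^2\sum_n\frac{d(n)^2}n\min\Big(1,\frac kn\Big),\]
and this is $O(q^2\log^4k)$.
\end{proof}

\subsection{Random Euler products}
From now on $Q$ is large and $X=Q^{1/1000}$. Mertens' estimates give
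\begin{equation}\label{mertens}
\sum_{p\le Q}\frac1p\min\Big(1,\frac{\xi\log p}{\log X}\Big)\ll\log(2+\xi),\qquad\xi\ge0.
\end{equation}
Fix a smooth real function $\phi$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Write $\phi(x)=\int\hat\phi(\xi)e^{-i\xi x}d\xi$, where $\hat\phi$ decays rapidly. This way of handling sieve weights, and the effect of smoothness on their moments, are well known; see \cite{gkm}.

Let $(\alpha_p,\beta_p)$ be independent pairs of random variables of modulus one, with $\bE(\alpha_p+\beta_p)=0$. Put
\[P(s)=\prod_{p\le X}(1-\alpha_pp^{-s})^{-1}(1-\beta_pp^{-s})^{-1},\qquad M(s)=\int_\bR\frac{\hat\phi(\xi)\,d\xi}{P(s+i\xi/\log X)}.\]
Thus $M$ is obtained from $1/P$ by multiplying the $n$th coefficient by $\phi(\log n/\log X)$.

\begin{lem}\label{random}
If $\Re z_1$, $\Re z_2$ and $z_1-z_2$ are $O(1/\log X)$, then
\[\bE|P(\half+z_1)M(\half+z_2)|^4\ll1.\]
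\end{lem}

\begin{proof}
Let $z_3=z_2+i\xi/\log X$ and $\epsilon_p=\min(1,|z_1-z_3|\log p)$. The factor at $p$ of $|P(\frac12+z_1)/P(\frac12+z_3)|^4$ is
\[1+4\Re\frac{(\alpha_p+\beta_p)(p^{-z_1}-p^{-z_3})}{\sqrt p}+O\Big(\frac{\epsilon_p}p\Big),\]
and its mean is $1+O(\epsilon_p/p)$. By independence and \eqref{mertens}, the product has mean at most $(2+|\xi|)^{O(1)}$. Now apply Minkowski's inequality to the integral over $\xi$.
\end{proof}

In the \emph{Sato--Tate model}, $(\alpha_p,\beta_p)=(e^{i\theta_p},e^{-i\theta_p})$, where $\theta_p$ has density $\frac2\pi\sin^2\theta$ on $[0,\pi]$. The coefficients $\lambda(n)$ of the resulting Euler product satisfy the Hecke relations, and they are orthonormal.

\section{Twisted second moment, Proof of Theorem \ref{twisted}}

By symmetry and continuity we may assume $t>0$. Let $E$ be the difference between the moment and $\cM_\ell(it,-it)$, and put $\tau_{it}(n)=\sum_{ab=n}(a/b)^{it}$. Kuznetsov's formula (\cite[Theorem 4.2]{bf}, with $u=0$, $v=it$ and $\kappa$ in place of $k$) states that
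\begin{equation}\label{kuznetsov}
E=\frac{i^k}{\sqrt\ell}\sum_\pm\sum_{\substack{n\ge1\\ n\pm\ell\ne0}}\tau_{it}(n)\,d(|n\pm\ell|)\,I^\pm(n/\ell),
\end{equation}
where, with $C^+(w)=\cosh\pi t$ and $C^-(w)=\cos\pi w$,
\[I^\pm(x)=\frac1{\pi i}\int_{(1/2)}\Gamma(w+it)\Gamma(w-it)\frac{\Gamma(\kappa-w)}{\Gamma(\kappa+w)}C^\pm(w)x^{-w}dw.\]
In \cite{bf} the kernels are written as hypergeometric functions $\phi_\kappa,\Phi_\kappa,\psi_\kappa$. Barnes' integral gives $I^+(x)=\psi_\kappa(1/x)$. The integrand of $I^-$ is $O_{k,t}(|w|^{-1}x^{-\Re w})$ away from its poles. Closing the contour to the left gives $I^-(x)=\phi_\kappa(x)$ for $x<1$, and closing it to the right gives
\begin{equation}\label{series}
i^kI^-(x)=\Phi_\kappa(1/x)=2\sum_{j\ge0}\frac{|\Gamma(\kappa+j+it)|^2}{j!\,\Gamma(2\kappa+j)}x^{-\kappa-j},\qquad x>1.
\end{equation}

\begin{lem}\label{kernel}
We have $I^+(x)\ll x^{-1/2}k^{-1/3}$ for all $x>0$. The same bound holds for $I^-(x)$ when $x\le1-k^{-1/7}$.
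\end{lem}

\begin{proof}
Write $w=\frac12+iy$ and $\kappa'=\kappa-\frac12$. By conjugation it suffices to treat $y\ge0$. The integrand has modulus $\pi x^{-1/2}a^\pm(y)/|\kappa'+iy|$, where
\[a^+(y)=\frac{\cosh\pi t}{(\sinh^2\pi y+\cosh^2\pi t)^{1/2}},\qquad a^-(y)=\frac{\sinh\pi y}{(\sinh^2\pi y+\cosh^2\pi t)^{1/2}}\]
are monotone and at most $1$. We omit the factor $x^{-1/2}$ from now on. By Stirling's formula the argument of the integrand is
\[\Theta(y)+O\Big(\frac1{1+|y-t|}+\frac1{k+y}\Big),\qquad\text{where}\quad\Theta'(y)=\log\frac{|y^2-t^2|}{x(\kappa'^2+y^2)}.\]
The error term contributes $O(k^{-1}\log k)$ to the integral. On each side of $y=t$ the function $\Theta''$ has constant sign, and
\[|\Theta''(y)|=\frac{2y(\kappa'^2+t^2)}{|y^2-t^2|(\kappa'^2+y^2)}\gg\frac{yk^2}{(k+y)^4}.\]

The range $y\le k^{2/3}$ contributes $O(k^{-1/3})$ trivially. By the second derivative test \cite[Lemma 4.4]{titchmarsh} and partial integration, a range $U\le y\le2U$ contributes $O(U^{-1/2}+U^{1/2}/k)$. Hence $k^{2/3}\le y\le k^{4/3}$ also contributes $O(k^{-1/3})$. For $y\ge k^{4/3}$ the factor $a^+(y)$ is exponentially small. For $I^-$ in this range, $\Theta'(y)=\log(1/x)+O(k^{-1/6})\gg k^{-1/7}$, and the first derivative test \cite[Lemma 4.2]{titchmarsh} gives $O(k^{1/7-4/3})$.
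\end{proof}

By log-convexity $\Gamma(\kappa+j)^2\le j!\,\Gamma(2\kappa+j)$. So \eqref{series} gives $|I^-(n/\ell)|\le2n(\ell/n)^\kappa$ for $n>\ell$, and these terms of \eqref{kuznetsov} are negligible because $\ell\le k^{1/7}$. Moving the contour to $\Re w=A$ gives
\[I^+(x)\ll_A\Big(\frac{(1+t)^2}{k^2x}\Big)^A\ll_A\Big(\frac{k^{1/2}}x\Big)^A\]
for any fixed $A\ge1$, so the terms with $n>\ell k^{1/2+\epsilon}$ are negligible too. Lemma \ref{kernel} applies to all the others, and
\[E\ll k^{-1/3+\epsilon}\sum_{n\le\ell k^{1/2+\epsilon}}n^{-1/2}\ll\ell^{1/2}k^{-1/12+2\epsilon}.\]
This proves Theorem \ref{twisted}.

\section{Mollification}

Write $1/L(s;f)=\sum\mu_f(a)a^{-s}$ and define
\[M(s;f)=\sum_{a\le X}\frac{\mu_f(a)}{a^s}\,\phi\Big(\frac{\log a}{\log X}\Big).\]
The Dirichlet series $1-LM$ is supported on $n>X^{1/2}$.

\subsection{The harmonic mollified second moment}
We allow an extra factor $\Omega_f$, which will later absorb the harmonic weight.

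\begin{prp}\label{low}
Let $k/2\le Q\le2k^2$ and $|t|\le3k^{5/4}$. If $\Omega_f=\sum_{\ell\le X}c_\ell\lambda_f(\ell)$ with $\sum|c_\ell|^2\ll1$, then
\[\hsum_{f\in H_k}\Omega_f\,|LM(\half+it;f)|^2\ll1.\]
\end{prp}

\begin{proof}
We use the Sato--Tate model, in which $\bE|\Omega|^2\ll1$. By the Hecke relations $\Omega|M(\frac12+it)|^2=\sum_{\ell\le X^3}b_\ell\lambda(\ell)$, where the $\ell$ have no prime factor above $X$. Since $M(\frac12+it)\ll X$, orthonormality gives $\sum|b_\ell|^2\ll X^4$. The error term of Theorem \ref{twisted} thus contributes $O(X^5k^{-1/13})=O(1)$.

It remains to bound $\sum b_\ell\cM_\ell(u+v,u-v)$ at $(u,v)=(0,it)$. As in \cite{cs}, we avoid the poles of the separate terms by Cauchy's formula. Let $r=c/\log k$ with $c>0$ small. It suffices to give a bound on the torus $|u|=r$, $|v-it|=r'$, where $r'=r$ if $|t|\ge2r$ and $r'=3r$ otherwise. There $|v|\ge r$, and the factors $\cX$ are bounded by Stirling's formula. We are left with four sums $\sum b_\ell Z_\ell(\alpha,\beta)$. In each, $z=\alpha+\beta$ is $\pm2u$ or $\pm2v$, and each of $\alpha,\beta$ lies within $4r$ of $it$ or of $-it$.

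Put $\zeta_X(s)=\zeta(s)\prod_{p\le X}(1-p^{-s})$. The Hecke relations and orthonormality give
\[\sum_\ell b_\ell Z_\ell(\alpha,\beta)=\zeta_X(1+z)\,\bE\left[\Omega\,|M(\half+it)|^2P(\half+\alpha)P(\half+\beta)\right].\]
As $|M(\frac12+it)|=|M(\frac12-it)|$, the expectation is $O(1)$ by H\"older's inequality and Lemma \ref{random}.

Finally, $|\Re z|\le6r$ and $2r\le|z|\le k^2$. For $\Re s\ge-6r$ and $|s|\le2k^2$, the logarithmic derivative of $s\zeta_X(1+s)$ is $O(\log k)$, by the classical zero-free region \cite[Theorem 6.7]{mv} and Mertens' estimate. Hence
\[\zeta_X(1+z)\ll|\zeta_X(1+z+7r)|\le\prod_{p>X}(1-p^{-1-r})^{-1}\ll1.\qedhere\]
\end{proof}

\subsection{The mollified second moment at large height}
Here we write the moment as an integral along a ray in the upper half plane. This is classical for $\zeta$ \cite[Chapter VII]{titchmarsh}; for cusp forms, without a mollifier, compare \cite{kk}.

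\begin{prp}\label{high}
Let $T\ge(k/2)^{5/4}$ and $T\le Q\le2T^2$. Uniformly for $f\in H_k$,
\[\int_{T/2}^{3T}|LM(\half+it;f)|^2dt\ll T.\]
\end{prp}

\begin{proof}
Put $Y=k/T\le2T^{-1/5}$. The numbers $x_a=\mu_f(a)a^{-1/2}\phi(\log a/\log X)$ are real and bounded. Define
\[\Psi_\pm(z)=\sum_{a\le X}x_a\Psi_f(a^{\pm1}z)=\sum_\rho c_\pm(\rho)W_k(\rho y)e(\rho x),\qquad c_\pm(\rho)=\sum_{na^{\pm1}=\rho}\frac{x_a\lambda_f(n)}{\sqrt n},\]
where $\rho$ runs over positive rationals. For $0<\delta<\pi/2$, termwise integration and analytic continuation give
\[\int_0^\infty\Psi_+(re^{i\delta})r^s\frac{dr}r=LM(\half+s;f)\frac{(2\sin\delta)^\kappa\,\Gamma(\kappa+s)}{(2\pi)^s\,\Gamma(k)^{1/2}}e^{i(\pi/2-\delta)(\kappa+s)}.\]
Modularity gives $\Psi_f(re^{i\delta})=e^{-ik\delta}\overline{\Psi_f(r^{-1}e^{i\delta})}$, and so $|\Psi_+(r^{-1}e^{i\delta})|=|\Psi_-(re^{i\delta})|$. By Plancherel's theorem,
\begin{equation}\label{plancherel}
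\frac1{2\pi}\int_\bR|LM(\half+it;f)|^2g(t,\delta)\,dt=\sum_\pm\int_1^\infty|\Psi_\pm(re^{i\delta})|^2\frac{dr}r,
\end{equation}
where $g(t,\delta)=(2\sin\delta)^k|\Gamma(\kappa+it)|^2e^{(\pi-2\delta)t}/\Gamma(k)$.

For $T/2\le t\le3T$ define $\delta_t\asymp Y$ by $\cot\delta_t=t/\kappa$. Stirling's formula gives $g(t,\delta_t)\asymp\sqrt k/T$. As a function of $\delta$, $\log g$ is stationary at $\delta_t$ and has second derivative $-k/\sin^2\delta$. Hence $g(t,\delta)\asymp\sqrt k/T$ for $|\delta/\delta_t-1|\le k^{-1/2}$. Integrate \eqref{plancherel} against $d\delta/\delta$ over a range $\delta\asymp Y$ containing all these intervals, pass to Cartesian coordinates, and split $x$ dyadically. This gives
\[\frac1T\int_{T/2}^{3T}|LM|^2dt\ll\sum_\pm\sum_{V=1,2,4,\dots}\frac1V\int_{J_V}\int_\bR F\Big(\frac xV\Big)|\Psi_\pm(x+iy)|^2dx\frac{dy}y.\]
Here $J_V$ is a union of $O(1)$ dyadic intervals on which $y\asymp VY$, and $F\ge1_{[0,1]}$ is a fixed Schwartz function whose Fourier transform is supported in $(-1,1)$. On opening the square, only pairs with $|\rho-\rho'|<1/V$ survive.

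For $\Psi_+$ the frequencies are integers, so $\rho=\rho'$. For $\Psi_-$ the off-diagonal terms have $\rho=m/b$, $\rho'=n/a$ and $am-bn=h$, with $0<|h|<ab/V$. In particular $V\le X^2$. Replace $y$ by $aby$ and apply Lemma \ref{shifted} for each $V,a,b,h$. The total is $O(X^{14}Y^{1/5}\log^5T)$, which is $O(1)$ because $X^{14}\ll T^{0.028}$ and $Y^{1/5}\ll T^{-0.04}$.

Let $\alpha=1/\log Q$. The sets $J_V$ have bounded overlap, and $(y/Y)^{2\alpha}\gg1$ on them. So by \eqref{Wmoment} the diagonal terms contribute
\[\ll\sum_\rho c_\pm(\rho)^2\int_0^\infty W_k(\rho y)^2\Big(\frac yY\Big)^{2\alpha}\frac{dy}y\ll\sum_\rho c_\pm(\rho)^2\rho^{-2\alpha}.\]
Take $(\alpha_p,\beta_p)=(\chi_pe^{i\theta_p},\chi_pe^{-i\theta_p})$, where the $\theta_p$ are the angles of $f$ and the $\chi_p$ are independent and uniform on the unit circle. By Parseval's identity the last sum equals
\[\bE|P(\half+\alpha)M(\half\pm\alpha)|^2\prod_{p>X}\sum_{j\ge0}\frac{\lambda_f(p^j)^2}{p^{j(1+2\alpha)}}.\]
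The expectation is bounded by Lemma \ref{random}, and the product by Deligne's bound.
\end{proof}

\subsection{The long mollifier}
Let $r_f(n)$ be the coefficients of the formal Dirichlet series $1/LM$, and put
\[R(s;f)=\sum_{n\le Q}\frac{r_f(n)}{n^s},\qquad G(s;f)=1-LMR(s;f)=\sum_{n>Q}\frac{g_f(n)}{n^s}.\]
Write $\bA'$ for the mean $\bA$ taken with the extra factor $(1+\cL_f)^{-1}$, and let $\sigma_1=\frac12+\frac1{\log Q}$.

\begin{prp}\label{long}
In either setting, uniformly for real $u$ and $\sigma\ge\sigma_1$,
\begin{gather*}
\bA'|R(\half+it+iu;f)|^2\ll1,\\
\bA'|G(\half+\sigma+it+iu;f)|^2\ll Q^{-2\sigma}(\log Q)^{O(1)}.
\end{gather*}
\end{prp}

\begin{proof}
Let $J=2000$. For $n\le Q$, $r_f(n)$ is the $n$th coefficient of $\sum_{j=0}^J(1-LM)^j$. In particular $r_f(n)$ for $n\le Q$, and $g_f(n)$ for all $n$, are $O(d(n)^{O(1)})$. This holds for every choice of real angles $\theta_p$. By the Hecke relations,
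\[r_f(n)=\sum_{mq^2=n}r(m,q)\lambda_f(m)\]
with $r(m,q)$ independent of $f$. Orthonormality in the Sato--Tate model shows that $|r(m,q)|$ is at most the supremum of $|r_f(mq^2)|$ over all angles. We use the same notation and bound for the other coefficient sequences in this proof.

We claim that
\begin{equation}\label{norms}
\sum_{n\le Q}\frac{|r_f(n)|^2}n\ll1,\qquad\sum_m\frac1m\Big(\sum_{q:\,mq^2\le Q}\frac{|r(m,q)|}q\Big)^2\ll1.
\end{equation}
By the triangle inequality it suffices to prove this for the coefficients of $(LM)^j$, $1\le j\le J$. Coefficient by coefficient,
\[(LM)^j=\int_{\bR^j}\prod_{l\le j}\frac{L(s;f)}{L(s+i\xi_l/\log X;f)}\prod_{l\le j}\hat\phi(\xi_l)\,d\xi_l.\]
The product of ratios has multiplicative coefficients $r_\xi(n)$, and its Euler factor at $p$ is
\[\prod_{l\le j}\prod_\pm\Big(1+(1-p^{-i\xi_l/\log X})\sum_{v\ge1}e^{\pm iv\theta_p}p^{-vs}\Big).\]
Put $\epsilon_p=\min(1,|\xi|\log p/\log X)$. Then $r_\xi(p^v)\ll\epsilon_pv^{2J}$ for $v\ge1$, and so $r_\xi(p^a,p^b)\ll\epsilon_p(a+2b)^{2J}$ for $(a,b)\ne(0,0)$. For $r_\xi$, both sums in \eqref{norms} are therefore at most
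\[\prod_{p\le Q}\big(1+O(\epsilon_p/p)\big)\le(2+|\xi|)^{O(1)},\]
by \eqref{mertens}. Minkowski's inequality now proves \eqref{norms}.

Suppose $Q>2K\Delta$. Then we are in setting (II) with $Q\le2T$. Both assertions hold for each $f$ separately, by the first bound in \eqref{norms}, the divisor bound for $g_f$, and the Montgomery--Vaughan inequality
\[\frac1T\int_T^{2T}\Big|\sum_n a_nn^{-it}\Big|^2dt\ll\sum_n\Big(1+\frac nT\Big)|a_n|^2.\]

Suppose $Q\le2K\Delta$. By \eqref{weights} and Lemma \ref{sieve},
\[\bA'\Big|\sum_{m\le N}a_m\lambda_f(m)\Big|^2\ll\Big(1+\frac NQ\Big)\sup_t\sum_{m\le N}|a_m|^2,\]
where the $a_m$ may depend on $t$. The bound for $R$ follows from the second part of \eqref{norms}. Split $G$ into blocks $N<n\le2N$ with $N=2^jQ$, write $n=mq^2$, and apply the triangle inequality in $q$. A block then has norm
\[\ll\Big(\frac NQ\Big)^{1/2}\frac{(\log N)^{O(1)}}{N^{1/2+\sigma}}\sum_{q\le\sqrt{2N}}d(q)^{O(1)}\frac{N^{1/2}}q\ll Q^{-\sigma}2^{-j/\log Q}(j+\log Q)^{O(1)}.\]
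Summing over $j\ge0$ completes the proof.
\end{proof}

\section{Removing the harmonic weights}

In \cite{km} and \cite{hough}, $\cL_f$ is approximated on average by a short Dirichlet polynomial. We need only upper bounds, so a majorant will do, and there is one that is valid for every form.

\begin{lem}\label{majorant}
We have $\cL_f\ll\log^3k$. Moreover there is $\Omega_f=\sum c_\ell\lambda_f(\ell)$, supported on $\ell\le(k/2)^{1/1000}$ and with $c_\ell$ independent of $f\in H_k$, such that
\[1+\cL_f^2\ll\Omega_f,\qquad\sum_\ell|c_\ell|^2\ll1,\qquad\hsum_{f\in H_k}\Omega_f\ll1.\]
\end{lem}

\begin{proof}
For bounded $k$ take $\Omega_f=1$. For large $k$ we start from a standard bound (compare \cite{li}). The completed symmetric square $L$-function is entire of order one, self-dual, and has no zeros in $\Re s>1$. By Hadamard's factorization it increases for real $s\ge1$. Its gamma factor changes by a bounded ratio between $1$ and $1+1/\log k$. Since $-1\le\lambda_f(p^2)\le3$, it follows that
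\begin{equation}\label{euler}
\cL_f\ll L\Big(1+\frac1{\log k},\sym^2f\Big)\ll\exp\Big(\sum_{p\le k}\frac{\lambda_f(p^2)}p\Big)\ll\log^3k.
\end{equation}
Put
\[A_f=\prod_{p\le\sqrt{\log k}}\Big(1+\frac{\lambda_f(p^2)}p\Big),\qquad S_f=\sum_{\log^6k<p\le k^{1/5000}}\frac{\lambda_f(p^2)}p.\]
The remaining primes contribute $O(1)$ to the sum in \eqref{euler}, so $\cL_f\ll A_fe^{S_f}$. As $S_f\le3\log\log k$, we have $e^{2S_f}\le e^2+S_f^2\log^6k$. Thus
\[\Omega_f=1+A_f^2+(A_fS_f\log^3k)^2\]
satisfies the first inequality. Expanded by the Hecke relations, it involves only $\ell\le k^{4/5000+o(1)}$.

In the Sato--Tate model the $\lambda(p^2)$ are independent, bounded and of mean zero. So $A$ and $S$ are independent, $\bE A^4\ll1$, and $\bE S^4\ll\log^{-12}k$. Hence $\sum|c_\ell|^2=\bE\Omega^2\ll1$. Lemma \ref{sieve} with $\Delta=1$, applied to each of the three squares, gives $\sum^h\Omega_f\ll\bE\Omega\ll1$.
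\end{proof}

\subsection{Proof of Proposition \ref{fundamental}}
Let $|u|\le\log Q$. By \eqref{weights} and Lemma \ref{majorant},
\[\frac{1+\cL_f}{|\cH|}\ll\frac{w_f\Omega_f}\Delta.\]
We deduce that
\begin{equation}\label{natural}
\bA\left[(1+\cL_f)\,|LM(\half+it+iu;f)|^2\right]\ll1.
\end{equation}
Indeed, in setting (I), and in setting (II) with $T\le K^{5/4}$, Proposition \ref{low} applies to each weight. In setting (II) with $T>K^{5/4}$, we apply Proposition \ref{high} to each form and then use $\sum^h\Omega_f\ll1$.

Cauchy's inequality, \eqref{natural} and the first part of Proposition \ref{long} give
\[\bA|G(\half+it+iu;f)|\le1+\bA|LMR(\half+it+iu;f)|\ll1.\]
The second part of Proposition \ref{long}, with $\cL_f\ll\log^3Q$, gives an absolute $B$ such that, for all real $u$,
\begin{equation}\label{right}
\bA|G(\half+\sigma+it+iu;f)|^2\ll Q^{-2\sigma}\log^BQ\le Q_0^{-2\sigma},\qquad\sigma\ge\sigma_1.
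\end{equation}
This proves the proposition for $\sigma\ge\sigma_1$.

For $0\le\Re z\le\sigma_1$, consider $\mathcal G(z)=e^{z^2}G(\frac12+it+z;f)$ as a function on the probability space of pairs $(f,t)$. The convexity bound gives $G\ll(Q+|z|)^{O(1)}$. So $\mathcal G$ is bounded in the strip, and is $O(1)$ for $|\Im z|>\log Q$. Hence for all real $u$,
\[\|\mathcal G(iu)\|_1\ll1,\qquad\|\mathcal G(\sigma_1+iu)\|_2\ll Q_0^{-1/2}.\]
Let $\sigma=\vartheta\sigma_1$ with $0\le\vartheta\le1$, and define $p\in[1,2]$ by $1/p=1-\vartheta/2$. The three lines theorem for $L^p$ spaces \cite[Theorem 5.1.1]{bl} gives
\[\|\mathcal G(\sigma+iu)\|_p\le\sup_v\|\mathcal G(iv)\|_1^{1-\vartheta}\,\sup_v\|\mathcal G(\sigma_1+iv)\|_2^{\vartheta}\ll Q_0^{-\vartheta/2}.\]
Now $\log(1+x^2)\le2x^p$ for $x\ge0$, and
\[\frac{\vartheta p}2=\frac\sigma{2\sigma_1-\sigma}=\nu(\sigma)+O\Big(\frac1{\log Q}\Big).\]
For $|u|\le1$ we therefore have
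\[\bA\log\left(1+|G(\half+\sigma+it+iu;f)|^2\right)\ll\|\mathcal G(\sigma+iu)\|_p^p\ll Q_0^{-\nu(\sigma)}.\]
This proves Proposition \ref{fundamental}, and with it Theorem \ref{window} and the Main Theorem. \qed

\end{document}
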